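\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\title{Restrictions of arbitrary B\'ekoll\'e--Bonami weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{B\'ekoll\'e--Bonami weights, Muckenhoupt weights, extension of weights, bounded hyperbolic oscillation}
\subjclass[2020]{46E30 (Primary); 42B25, 30H20 (Secondary)}

\begin{document}

\begin{abstract}
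We determine which weights on a measurable subset of the unit disc extend to B\'ekoll\'e--Bonami $B_p$ weights, $1\le p<\infty$, with no regularity assumption, and we compute the least characteristic of an extension up to a factor depending only on $p$. Wolff's bump of the exponent is replaced by a bump of the area measure. We solve the same problem for extensions of prescribed hyperbolic oscillation, which sharpens and corrects a theorem of Dayan, Llinares and Perfekt, and we describe the sets on which no bump is needed. The method also gives a sharp form of Wolff's theorem and a dimension-free result for matrix weights.
\end{abstract}

\maketitle

\section{Introduction}

By a weight we mean a measurable function with values in $(0,\infty)$. Throughout, $1\le p<\infty$ and $s=1/(p-1)$, so that $s=\infty$ when $p=1$. Given an arc $I$ of the unit circle $\T$, let $|I|$ be its normalized length and let $\|f\|_{q,I}=(|I|^{-1}\int_I|f|^q)^{1/q}$, with the usual meaning for $q=\infty$. The Muckenhoupt class $A_p$ consists of the weights $W$ on $\T$ with
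\[
 [W]_{A_p}:=\sup_{I}\|W\|_{1,I}\|W^{-1}\|_{s,I}<\infty .
\]
Its restrictions to subsets were described by Wolff.

\begin{theo}[Wolff, see {\cite[Chapter IV]{GR}}]\label{theo:wolff}
A weight $w$ on a set $\Omega\subset\T$ of positive measure agrees almost everywhere with an $A_p$ weight if and only if, for some $q>1$,
\[
 \sup_I\|w^q\chi_\Omega\|_{1,I}\|w^{-q}\chi_\Omega\|_{s,I}<\infty .
\]
\end{theo}

Kurki and Mudarra \cite{KM} extended this to doubling metric spaces. The exponent $q$ reflects the reverse H\"older inequality, and the extension is built from a factorization of a power of $w$.

We study the corresponding problem in the unit disc $\D$, with normalized area measure $A$. The Carleson box over $I$ and its top half are
\[
 S(I):=\{z\in\D: z/|z|\in I,\ 1-|z|<|I|\},\qquad T(I):=\{z\in S(I):1-|z|>|I|/2\}.
\]
The origin lies in no box, and we disregard it. For $f\ge0$ on $\D$ and $0\le\eps\le 1$, put
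\[
 \av{f}_{I,\eps}:=\frac1{A(S(I))}\int_{S(I)}f(z)\Big(\frac{|I|}{1-|z|}\Big)^{\eps}dA(z),
 \qquad
 \av{f}^*_{I,\eps}:=
 \begin{cases}
 \big(\av{f^s}_{I,\eps^s}\big)^{1/s},&p>1,\\
 \esssup_{S(I)}f,&p=1,
 \end{cases}
\]
and for a pair $u,v\ge0$ let
\[
 [u,v]_{p,\eps}:=\sup_I\av{u}_{I,\eps}\av{v}^*_{I,\eps}.
\]
A weight $W$ on $\D$ belongs to the B\'ekoll\'e--Bonami class $B_p$ if $[W]_{B_p}:=[W,W^{-1}]_{p,0}$ is finite. For $p>1$, these are the weights for which the Bergman projection is bounded on $L^p(W\,dA)$ \cite{BB}. A weight $w$ on $\Omega\subset\D$ belongs to the restricted class $B_{p,\Omega}$ if $[w]_{B_{p,\Omega}}:=[w\chi_\Omega,w^{-1}\chi_\Omega]_{p,0}$ is finite.

A $B_p$ weight need not lie in $L^q$ for any $q>1$, so Wolff's condition is not necessary here, even when $\Omega=\D$. Aleman, Pott and Reguera \cite{APR} recovered the reverse H\"older inequality for weights of \emph{bounded hyperbolic oscillation}. These are the weights with $W(z)\le LW(\zeta)$ whenever $z$ and $\zeta$ lie in a common top half, and we write $L_W$ for the least such $L$. The restriction theorem of Dayan, Llinares and Perfekt \cite[Theorem~1.3]{DLP} concerns this subclass. It states that a weight $w$ of bounded hyperbolic oscillation on $\Omega$ has a $B_p$ extension of bounded hyperbolic oscillation if and only if $w^q\in B_{p,\Omega}$ for some $q>1$. Mudarra and Perfekt \cite{MP} have since studied the reverse H\"older inequality and related conditions for arbitrary weights, but we know of no description of the restrictions of the full class $B_p$.

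Our main result gives such a description, together with the size of the best extension. Define
\begin{equation}\label{eq:K}
 K_p(u,v):=\inf\big\{1/\eps:\ 0<\eps\le1,\ [u,v]_{p,\eps}\le1/\eps\big\},
\end{equation}
and for a weight $w$ on $\Omega$ let $K_p(w):=K_p(w\chi_\Omega,w^{-1}\chi_\Omega)$ and
\[
 E_p(w):=\inf\big\{[W]_{B_p}:W=w\text{ a.e. on }\Omega\big\}.
\]

\begin{theo}\label{theo:main}
Let $w$ be any weight on a set $\Omega\subset\D$ of positive area, and let $1\le p<\infty$. The following are equivalent.
\begin{enumerate}
\item There is $W\in B_p$ such that $W=w$ almost everywhere on $\Omega$.
\item There is $\eps>0$ such that
\[
 \sup_I\bigg(\frac1{|I|^{2-\eps}}\int_{S(I)\cap\Omega}\frac{w\,dA}{(1-|z|)^\eps}\bigg)
 \bigg(\frac1{|I|^{2-\eps}}\int_{S(I)\cap\Omega}\frac{w^{-\frac1{p-1}}\,dA}{(1-|z|)^\eps}\bigg)^{p-1}<\infty,
\]
where for $p=1$ the second factor is $\esssup_{S(I)\cap\Omega}w^{-1}$.
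\end{enumerate}
Moreover, with $C_p$ depending only on $p$,
\begin{equation}\label{eq:main}
 8^{-p}K_p(w)\le E_p(w)\le C_pK_p(w).
\end{equation}
\end{theo}

Thus the restrictions of $B_p$ weights are the weights satisfying the restricted condition with respect to a slightly more singular measure $(1-|z|)^{-\eps}dA$.

Our second result treats the problem of \cite{DLP}, for each prescribed oscillation constant. Let $\nu(z,\zeta)$ be the least number of steps needed to go from $z$ to $\zeta$, where a step joins two points of a common top half, and $\nu(z,z)=0$. For a weight $w$ on $\Omega$ and $L\ge1$, put
\[
 u_L(z):=\sup_{\zeta\in\Omega}w(\zeta)L^{-\nu(z,\zeta)},\qquad
 v_L(z):=\sup_{\zeta\in\Omega}w(\zeta)^{-1}L^{-\nu(z,\zeta)} .
\]

\begin{theo}\label{theo:bho}
There is a constant $L(p)$ with the following property. Let $w$ be a weight on a nonempty measurable set $\Omega\subset\D\setminus\{0\}$, and let $L\ge L(p)$. There exists $W\in B_p$ with $L_W\le L$ and $W=w$ at every point of $\Omega$ if and only if $u_Lv_L\le1$ and $K_p(u_L,v_L)<\infty$. In that case the infimum of $[W]_{B_p}$ over all such $W$ is comparable to $K_p(u_L,v_L)$, with constants depending only on $p$.
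\end{theo}

Here $\Omega$ may have area zero; for instance, it may be a sequence. The envelopes $u_L$ and $v_L$ ignore how much of a top half is occupied by $\Omega$, whereas the condition $w^q\in B_{p,\Omega}$ does not. In fact, the sufficiency part of \cite[Theorem~1.3]{DLP}, as stated in the arXiv version, fails for some thin sets (Example~\ref{ex:thin}). Corollary~\ref{coro:DLP} gives a form of it which holds for every $\Omega$.

One may also ask when $\eps=0$ is allowed in Theorem~\ref{theo:main}. Let $D(z,t)$ be the Euclidean disc with centre $z$ and radius $t$. We call $\Omega$ \emph{thick} if there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:thick}
 A\big(\Omega\cap D(z,t)\big)\ge\eta t^2\qquad\text{for a.e. }z\in\Omega\text{ and all }t\text{ with }\frac{1-|z|}{\eta}\le t\le1 .
\end{equation}
This is the measure density condition known from Sobolev extension problems \cite{HKT}, imposed only at large hyperbolic scales.

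\begin{theo}\label{theo:thick}
Let $\Omega\subset\D$ have positive area.
\begin{enumerate}
\item If $\Omega$ is thick, then every $w\in B_{p,\Omega}$ extends to a $B_p$ weight, and $E_p(w)$ is comparable to $\max\{1,[w]_{B_{p,\Omega}}\}$, with constants depending only on $p$ and $\eta$.
\item If $\Omega$ is not thick, there is $w\in B_{1,\Omega}\subset\bigcap_pB_{p,\Omega}$ which has no extension in any class $B_p$.
\end{enumerate}
\end{theo}

The proofs use no factorization. Section~\ref{sec:self} contains the lower bound in \eqref{eq:main}. The upper bound comes from an insertion theorem, proved in Section~\ref{sec:insertion}, which is a quantitative relative of Neugebauer's theorem for $A_p$ weights \cite{N}. We construct two barriers, and a weight which stays constant along each radius until one of the barriers forces it to move. Theorems~\ref{theo:main} and~\ref{theo:bho} are deduced in Section~\ref{sec:proof}, and Theorem~\ref{theo:thick} in Section~\ref{sec:thick}. In Section~\ref{sec:variants} the same construction gives the least $A_p$ characteristic in Theorem~\ref{theo:wolff} up to a constant, and a dimension-free version of \eqref{eq:main} for matrix weights when $p=2$.

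\subsection*{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. Unless stated otherwise, $C$ depends only on $p$. Arc length on $\T$ is always normalized, and $p'$ is the exponent conjugate to $p$. We use freely that
\[
 A(S(I))=|I|^2(2-|I|)\le4A(T(I)).
\]

\section{Self-improvement of B\'ekoll\'e--Bonami weights}\label{sec:self}

In this section we show that a $B_p$ weight tolerates a small negative power of $1-|z|$. Self-improvement of this kind is known, see for instance \cite{AC1}. We include the short proof because the size of the exponent matters to us.

Let $w\in B_{p,\Omega}$, and let $G\subset S(I)\cap\Omega$ have positive area. H\"older's inequality gives $A(G)^p\le A(S(I))^{p-1}\av{w^{-1}\chi_\Omega}^*_{I,0}\int_Gw\,dA$, and therefore
\begin{equation}\label{eq:holder}
 \int_{S(I)\cap\Omega}w\,dA\le[w]_{B_{p,\Omega}}\Big(\frac{A(S(I))}{A(G)}\Big)^p\int_Gw\,dA .
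\end{equation}
Recall also that $[w^{-s}]_{B_{p',\Omega}}=[w]_{B_{p,\Omega}}^s$ if $p>1$.

\begin{lemma}\label{lemma:layer}
Let $f\ge0$, fix an arc $I$, and let $m(t)$ be the integral of $f$ over $\{z\in S(I):1-|z|<t\}$. If $\gamma>0$ and $m(t)\le2M(t/|I|)^\gamma$ for $0<t\le|I|$, then
\[
 \int_{S(I)}f(z)\Big(\frac{|I|}{1-|z|}\Big)^\eps dA(z)\le4M,\qquad0<\eps\le\gamma/2 .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem the integral equals
\[
 m(|I|)+\eps\int_0^{|I|}m(t)\Big(\frac{|I|}t\Big)^\eps\frac{dt}t\le2M+\frac{2M\eps}{\gamma-\eps}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:self}
Let $f\ge0$ be integrable, let $\Lambda\ge1$, and suppose that $\int_{S(J)}f\,dA\le\Lambda\int_{T(J)}f\,dA$ for every arc $J$. Then $\av{f}_{I,\eps}\le4\av{f}_{I,0}$ for every $I$ and every $\eps\le1/(2\Lambda)$.
\end{lemma}

\begin{proof}
Divide $I$ into $2^n$ equal arcs and add the corresponding inequalities. This gives $m(2^{-n-1}|I|)\le(1-1/\Lambda)\,m(2^{-n}|I|)$. Since $1-1/\Lambda\le2^{-1/\Lambda}$, Lemma~\ref{lemma:layer} applies with $\gamma=1/\Lambda$ and $M=m(|I|)$.
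\end{proof}

\begin{coro}\label{coro:nec}
If $W\in B_p$, $u\le W$ and $v\le W^{-1}$, then $K_p(u,v)\le8^p[W]_{B_p}$.
\end{coro}

\begin{proof}
Let $K=[W]_{B_p}\ge1$ and $\eps=1/(8^pK)$. By \eqref{eq:holder} with $G=T(J)$, Lemma~\ref{lemma:self} applies to $W$ with $\Lambda=4^pK$, and, if $p>1$, to $W^{-s}$ with $\Lambda^s$ in place of $\Lambda$. We have $\eps\le1/(2\Lambda)$ and $\eps^s=2^{-p'}\Lambda^{-s}\le1/(2\Lambda^s)$. Hence $[u,v]_{p,\eps}\le4^pK\le1/\eps$.
\end{proof}

\section{Insertion of weights}\label{sec:insertion}

All of our extensions come from the next theorem.

\begin{theo}\label{theo:insertion}
Let $u,v\ge0$ be measurable functions on $\D$, neither of which vanishes almost everywhere. Suppose that $0<\eps\le1$ and $[u,v]_{p,\eps}\le1/\eps$. Then there is a weight $V$ on $\D$ such that
\[
 L_V\lesssim1\qquad\text{and}\qquad[u+V,\,v+V^{-1}]_{p,0}\lesssim1/\eps .
\]
\end{theo}

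We begin by smoothing the averages of $u$ and $v$. Let $N=3+2\max\{p-1,s\}$ if $p>1$, and $N=3$ if $p=1$. For $n\ge0$ and $\xi\in\T$, put
\[
 h_n:=2^{-n},\qquad k_{n,\xi}(z):=(1+2^n|z-\xi|)^{-N},
\]
and define
\begin{align*}
 X_n(\xi)&:=4^n\int_\D u(z)\Big(\frac{h_n}{1-|z|}\Big)^\eps k_{n,\xi}(z)\,dA(z),\\
 Y_n(\xi)&:=\bigg(4^n\int_\D v(z)^s\Big(\frac{h_n}{1-|z|}\Big)^{\eps^s}k_{n,\xi}(z)\,dA(z)\bigg)^{1/s}.
\end{align*}
For $p=1$, let instead $Y_n(\xi):=\esssup_\D vk_{n,\xi}$. The hypothesis, applied with $I=\T$, shows that $X_n$ and $Y_n$ are finite. They are positive and continuous on $\T$. We say that an arc $I$ is of \emph{type} $(n,\xi)$ if it is centred at $\xi$ and $h_{n+1}<|I|\le h_n$.

\begin{lemma}\label{lemma:XY}
The following estimates hold, where $I$ is of type $(n,\xi)$.
\begin{enumerate}
\item[(i)] $X_n(\xi)Y_n(\xi)\lesssim1/\eps$.
\item[(ii)] $X_m(\tau)\simeq X_n(\xi)$ and $Y_m(\tau)\simeq Y_n(\xi)$ if $|m-n|\le1$ and $|\tau-\xi|\le4\pi h_n$.
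\item[(iii)] $\av{u}_{I,0}\lesssim X_n(\xi)$ and $\av{v}^*_{I,0}\lesssim Y_n(\xi)$.
\item[(iv)] We have
\[
 \eps\sum_{j\ge n}h_j\int_IX_j\lesssim h_n^2X_n(\xi),\qquad
 \eps^s\sum_{j\ge n}h_j\int_IY_j^s\lesssim h_n^2Y_n(\xi)^s\quad(p>1).
\]
If $p=1$, then $Y_j(\tau)\lesssim Y_n(\xi)$ for all $j\ge n$ and $\tau\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) holds because $k_{m,\tau}\simeq k_{n,\xi}$, and (iii) because $k_{n,\xi}\simeq1$ and $1-|z|\le h_n$ on $S(I)$.

For (i), let $I_j$ be the arc centred at $\xi$ of length $2^jh_n$, $0\le j\le n$. Outside $S(I_j)$ we have $|z-\xi|\gtrsim|I_j|$, and $I_n=\T$. Hence
\begin{equation}\label{eq:annuli}
 k_{n,\xi}\lesssim\sum_{j=0}^n2^{-jN}\chi_{S(I_j)},\qquad\text{and so}\qquad
 X_n(\xi)\lesssim\sum_{j=0}^n2^{-j(N-2)}\av{u}_{I_j,\eps}.
\end{equation}
The last sum is at most $2\max_j2^{-j(N-3)}\av{u}_{I_j,\eps}$. We argue in the same way for $Y_n(\xi)^s$, or directly for $Y_n(\xi)$ if $p=1$. By the choice of $N$, there are indices $j,l$ such that
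\[
 X_n(\xi)\lesssim4^{-j(p-1)}\av{u}_{I_j,\eps},\qquad Y_n(\xi)\lesssim4^{-l}\av{v}^*_{I_l,\eps}.
\]
Let $m=\max\{j,l\}$. Comparing areas, we get
\begin{equation}\label{eq:enlarge}
 \av{u}_{I_j,\eps}\le4^l\av{u}_{I_m,\eps},\qquad\av{v}^*_{I_l,\eps}\le4^{j(p-1)}\av{v}^*_{I_m,\eps},
\end{equation}
and (i) follows from the hypothesis on $I_m$.

For (iv), we claim that
\begin{equation}\label{eq:kernel}
 2^j\int_Ik_{j,\tau}(z)\,d\tau\lesssim k_{n,\xi}(z),\qquad j\ge n,\ z\in\D .
\end{equation}
The left side is bounded by a constant, which settles the case $|z-\xi|\le2\pi h_n$. Otherwise $|z-\tau|\ge|z-\xi|/2$ for $\tau\in I$, and the left side is
\[
 \lesssim2^{j-n}(2^j|z-\xi|)^{-N}\le(2^n|z-\xi|)^{-N}\lesssim k_{n,\xi}(z).
\]
By \eqref{eq:kernel} and Fubini's theorem, $h_j\int_IX_j\lesssim2^{-(j-n)\eps}h_n^2X_n(\xi)$. Since $\sum_{i\ge0}2^{-i\eps}\le2/\eps$, this proves the first estimate. The second is the same estimate for $v^s$ and $\eps^s$. For $p=1$, use $k_{j,\tau}\le k_{n,\tau}\lesssim k_{n,\xi}$.
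\end{proof}

The barriers are $\eps X_n$ and $(\eps Y_n)^{-1}$. To pass between them we use the discrete play operator from the theory of hysteresis \cite{KP}. Its stability under uniform perturbations of the barriers is what keeps neighbouring radii together.

\begin{lemma}\label{lemma:play}
Let $0<\eps\le1$, and let $X_n,Y_n$ be any positive continuous functions on $\T$ satisfying \textup{(i)} and \textup{(ii)} of Lemma~\ref{lemma:XY}. Define
\[
 V_0:=\eps X_0,\qquad V_n:=\max\big\{\eps X_n,\ \min\{V_{n-1},(\eps Y_n)^{-1}\}\big\}.
\]
Then:
\begin{enumerate}
\item[(a)] $\eps X_n\le V_n\lesssim(\eps Y_n)^{-1}$, and $(V_n+X_n)(V_n^{-1}+Y_n)\lesssim1/\eps$.
\item[(b)] For $m\ge n$,
\[
 V_m\le V_n+\eps\max_{n\le j\le m}X_j,\qquad V_m^{-1}\le V_n^{-1}+\eps\max_{n\le j\le m}Y_j .
\]
\item[(c)] $V_m(\tau)\simeq V_n(\xi)$ if $|m-n|\le1$ and $|\tau-\xi|\le4\pi h_n$.
\end{enumerate}
\end{lemma}

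\begin{proof}
By (i), $\eps X_n\lesssim Y_n^{-1}\le(\eps Y_n)^{-1}$, which gives the first part of (a). The product in (a) equals $1+V_nY_n+X_n/V_n+X_nY_n$, and each term is $\lesssim1/\eps$. Part (b) follows by iterating
\[
 V_j\le\max\{V_{j-1},\eps X_j\},\qquad V_j^{-1}\le\max\{V_{j-1}^{-1},\eps Y_j\}.
\]

Now let $|\tau-\xi|\le4\pi h_n$. Then $|\tau-\xi|\le4\pi h_j$ for every $j\le n$. By (ii) there is one constant $\lambda$ such that $X_j(\tau)\le\lambda X_j(\xi)$ and $Y_j(\tau)^{-1}\le\lambda Y_j(\xi)^{-1}$ for all $j\le n$. The recursion is increasing and homogeneous of degree one in $(V_{j-1},X_j,Y_j^{-1})$. By induction, $V_j(\tau)\le\lambda V_j(\xi)$ for $j\le n$, with the same $\lambda$. By symmetry, $V_n(\tau)\simeq V_n(\xi)$. Finally, (a), (b) and (ii) give
\[
 V_{n+1}\lesssim V_n+\eps X_n\lesssim V_n,\qquad V_{n+1}^{-1}\lesssim V_n^{-1}+\eps Y_n\lesssim V_n^{-1}.
\]
This proves (c).
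\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:insertion}]
Set $V(r\tau):=V_m(\tau)$ for $\tau\in\T$ and $h_{m+1}<1-r\le h_m$. If two points lie in a common top half and one of them has index $n$, then their indices differ by at most one and their projections to $\T$ by at most $4\pi h_n$. Thus $L_V\lesssim1$ by Lemma~\ref{lemma:play}(c).

Let $I$ be of type $(n,\xi)$. Using Lemma~\ref{lemma:play}(b), with the maximum replaced by a sum, and then Lemmas~\ref{lemma:play}(c) and~\ref{lemma:XY}(iv), we find that
\begin{align*}
 \int_{S(I)}V\,dA\le\sum_{m\ge n}h_m\int_IV_m
 &\le2h_n\int_IV_n+2\eps\sum_{j\ge n}h_j\int_IX_j\\
 &\lesssim h_n^2\big(V_n(\xi)+X_n(\xi)\big).
\end{align*}
If $p>1$, then $V_m^{-s}\lesssim V_n^{-s}+\eps^s\sum_{j=n}^mY_j^s$, and the same computation gives
\[
 \av{V^{-1}}^*_{I,0}\lesssim V_n(\xi)^{-1}+Y_n(\xi).
\]
If $p=1$, this estimate follows directly from (b), (c) and the last assertion of Lemma~\ref{lemma:XY}(iv). Together with Lemma~\ref{lemma:XY}(iii), we obtain
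\[
 \av{u+V}_{I,0}\av{v+V^{-1}}^*_{I,0}\lesssim\big(V_n(\xi)+X_n(\xi)\big)\big(V_n(\xi)^{-1}+Y_n(\xi)\big)\lesssim1/\eps,
\]
by Lemma~\ref{lemma:play}(a).
\end{proof}

\section{Proofs of Theorems \ref{theo:main} and \ref{theo:bho}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $u=w\chi_\Omega$ and $v=w^{-1}\chi_\Omega$. The averages $\av{f}_{I,\eps}$ increase with $\eps$, so (2) holds if and only if $K_p(w)<\infty$. It therefore suffices to prove \eqref{eq:main}. The lower bound is Corollary~\ref{coro:nec}. For the upper bound, take $\eps$ as in \eqref{eq:K} and $V$ from Theorem~\ref{theo:insertion}. Let $W=w$ on $\Omega$ and $W=V$ elsewhere. Then $W\le u+V$ and $W^{-1}\le v+V^{-1}$, so $[W]_{B_p}\lesssim1/\eps$.
\end{proof}

For the second theorem we combine the insertion theorem with McShane's envelopes \cite{McS}.

\begin{proof}[Proof of Theorem~\ref{theo:bho}]
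If two points lie in $T(I)$, we may enlarge $I$ slightly so that they lie in an open top half. It follows that $\nu$ is finite on the connected set $\D\setminus\{0\}$, and that $\{z:\nu(z,\zeta)\le k\}$ is open for $k\ge1$. Hence $u_L$ is the maximum of $w\chi_\Omega$ and a positive lower semicontinuous function, and is measurable. The same is true of $v_L$, with $w^{-1}$ in place of $w$.

If $W$ extends $w$ and $L_W\le L$, then $u_L\le W$ and $v_L\le W^{-1}$. Thus $u_Lv_L\le1$, and $K_p(u_L,v_L)\le8^p[W]_{B_p}$ by Corollary~\ref{coro:nec}.

Conversely, suppose that $u_Lv_L\le1$ and $[u_L,v_L]_{p,\eps}\le1/\eps$. Let $V$ be given by Theorem~\ref{theo:insertion}, let $L(p)$ be the bound for $L_V$ in that theorem, and put
\[
 W:=\max\big\{u_L,\min\{V,v_L^{-1}\}\big\}.
\]
The weights $u_L$, $v_L^{-1}$ and $V$ have oscillation constant at most $L$, and hence so does $W$. On $\Omega$ we have $w\le u_L\le W\le v_L^{-1}\le w$. Finally, $W\le u_L+V$ and $W^{-1}\le v_L+V^{-1}$, so $[W]_{B_p}\lesssim1/\eps$.
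\end{proof}

We now compare these results with \cite{DLP}. Since $\av{1}_{I,\delta}\le2/(1-\delta)$ for $\delta<1$, H\"older's inequality gives
\begin{equation}\label{eq:power}
 w^q\in B_{p,\Omega}\text{ for some }q>1\quad\Longrightarrow\quad K_p(w)<\infty .
\end{equation}
Wolff's condition is thus always sufficient for a $B_p$ extension. It does not guarantee an extension of bounded hyperbolic oscillation, even if $w$ has this property.

\begin{example}\label{ex:thin}
Let
\[
 \Omega=\bigcup_{n\ge1}\{z:2^{-n}<1-|z|<2^{-n}+8^{-n}\},\qquad w(z)=(1-|z|)^{-1}.
\]
Then $w$ has bounded hyperbolic oscillation, $w\ge1$, and
\[
 \int_{S(I)\cap\Omega}w^2\,dA\le2|I|\sum_{2^{-n}<|I|}4^n8^{-n}\le4|I|^2 .
\]
Hence $w^2\in B_{1,\Omega}\subset B_{p,\Omega}$ for every $p$. However, $\Omega$ meets every dyadic top half in positive area. Any weight of bounded hyperbolic oscillation which equals $w$ almost everywhere on $\Omega$ is therefore comparable to $(1-|z|)^{-1}$ on all of $\D$. It is not integrable, and so it is not in $B_p$. The step of \cite[Theorem~4.3]{DLP} which fails here is the domination of $w^q$ by its restricted maximal function.
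\end{example}

The remedy is to fill in the set. Let $\widetilde\Omega$ be the union of the top halves $T$ over standard dyadic arcs for which $A(\Omega\cap T)>0$. On each such $T$, let $\widetilde w$ be the constant $\esssup_{\Omega\cap T}w$.

\begin{coro}\label{coro:DLP}
Let $w$ have bounded hyperbolic oscillation on a set $\Omega$ of positive area. Then $w$ agrees almost everywhere on $\Omega$ with a $B_p$ weight of bounded hyperbolic oscillation if and only if $\widetilde w^{\,q}\in B_{p,\widetilde\Omega}$ for some $q>1$.
\end{coro}

\begin{proof}
Here constants may depend on the weights. Let $W$ be such an extension. Then $\widetilde w\simeq W$ on $\widetilde\Omega$, so it suffices to show that $W^q\in B_p$ for some $q>1$, as in \cite{APR}. Almost every $z\in S(I)$ lies in $T(J)$ for some $J\subset I$, whence $W(z)\lesssim(|I|/(1-|z|))^2\av{W}_{I,0}$. For $q$ close to $1$, \eqref{eq:holder} and Lemma~\ref{lemma:self} give
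\[
 \av{W^q}_{I,0}\lesssim\av{W}_{I,0}^{q-1}\av{W}_{I,2(q-1)}\lesssim\av{W}_{I,0}^q .
\]
The same holds for $W^{-s}$ if $p>1$, and thus $W^q\in B_p$.

Conversely, by \eqref{eq:power} we may apply Theorem~\ref{theo:insertion} to $u=\widetilde w\chi_{\widetilde\Omega}$ and $v=\widetilde w^{-1}\chi_{\widetilde\Omega}$. The resulting weight $V$ lies in $B_p$. On a dyadic top half $T(I)\subset\widetilde\Omega$,
\[
 \widetilde w/V\lesssim\av{u}_{I,0}\av{V^{-1}}^*_{I,0}\lesssim1,\qquad
 V/\widetilde w\lesssim\av{V}_{I,0}\av{v}^*_{I,0}\lesssim1 .
\]
The weight equal to $w$ on $\Omega\cap\widetilde\Omega$ and to $V$ elsewhere is then comparable to $V$. As $\Omega\setminus\widetilde\Omega$ has area zero, it is the required extension.
\end{proof}

A dyadic top half which meets $S(I)$ lies in the box over the concentric arc of length $\min\{1,5|I|\}$. Consequently, if $A(\Omega\cap T)\ge cA(T)$ for all dyadic top halves $T\subset\widetilde\Omega$ and a fixed $c>0$, the condition of the corollary is equivalent to $w^q\in B_{p,\Omega}$. For such sets we recover the statement of \cite{DLP}.

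\section{Restrictions to thick sets}\label{sec:thick}

This section is devoted to Theorem~\ref{theo:thick}. We use the elementary fact that, if $|z_0|\le1$ and $1-|z_0|\le R$, then
\begin{equation}\label{eq:box}
 \D\cap D(z_0,R)\subset S(J)\quad\text{for an arc $J$ with }|J|=\min\{1,2R\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:thick}(1)]
Constants may now depend on $\eta$. Let $K=\max\{1,[w]_{B_{p,\Omega}}\}$. Clearly $E_p(w)\ge K$. After removing a null set, we may assume that \eqref{eq:thick} holds for every $z\in\Omega$. Fix an arc $I$ and put
\[
 U_t:=\{z\in\D:\dist(z,I)<t\},\qquad M(t):=\int_{\Omega\cap U_t}w\,dA<\infty .
\]

Let $t\le\eta$, and let $\{z_i\}$ be a maximal $t$-separated subset of $\Omega\cap U_t$. The discs $D_i=D(z_i,t/\eta)$ cover $\Omega\cap U_t$ with bounded overlap, and $A(\Omega\cap D_i)\ge t^2/\eta$ by \eqref{eq:thick}. For a small absolute constant $c\in(0,1)$, the part of $D_i\cap\D$ where $1-|z|\le ct$ has area at most $t^2/(2\eta)$. Thus the set
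\[
 G_i:=\{z\in\Omega\cap D_i:1-|z|>ct\}\subset U_{2t/\eta}\setminus U_{ct}
\]
has area at least $t^2/(2\eta)$. By \eqref{eq:box} and \eqref{eq:holder}, $\int_{\Omega\cap D_i}w\,dA\lesssim K\int_{G_i}w\,dA$. Summing over $i$ gives
\[
 M(ct)\le M(t)\le CK\big(M(2t/\eta)-M(ct)\big).
\]
With $\theta=c\eta/2$, this means that $M(\theta t)\le(1-\frac1{CK+1})M(t)$ for all $t\le2$. By iteration, $M(t)\le2(t/|I|)^\gamma M(|I|)$ for $t\le|I|$, where $\gamma\simeq1/K$.

A point $z\in S(I)$ with $1-|z|<t$ lies in $U_t$. Also, $U_{|I|}\subset S(I')$ for an arc $I'\supset I$ with $|I'|\lesssim|I|$. Lemma~\ref{lemma:layer} now yields
\[
 \av{w\chi_\Omega}_{I,\eps}\lesssim\av{w\chi_\Omega}_{I',0},\qquad\eps\le\gamma/2 .
\]
If $p>1$, the same argument applies to $w^{-s}\in B_{p',\Omega}$, with $K^s$ in place of $K$. Hence, in all cases, $[w\chi_\Omega,w^{-1}\chi_\Omega]_{p,\eps}\lesssim K$ whenever $\eps K$ is below a fixed small constant. Therefore $K_p(w)\lesssim K$, and Theorem~\ref{theo:main} applies.
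\end{proof}

The converse relies on the following test weights.

\begin{lemma}\label{lemma:test}
There is an absolute constant $C_0\ge1$ with the following property. If $\Omega$ has positive area and is not thick, $p>1$ and $0<\eps\le1$, then there are weights $\varphi\ge1/4$ on $\Omega$, with $\int_\Omega\varphi\,dA=1$ and $[\varphi]_{B_{1,\Omega}}\le C_0$, for which
\[
 \sup_I\av{\varphi\chi_\Omega}_{I,\eps}\av{\varphi^{-1}\chi_\Omega}^*_{I,0}
\]
is arbitrarily large.
\end{lemma}

\begin{proof}
Given a density point $z_0$ of $\Omega$, put
\[
 F(t):=A\big(\Omega\cap D(z_0,t)\big),\qquad
 \mu(t):=\exp\Big(-\int_t^\infty\frac{F'(x)}{x^2}\,dx\Big),\qquad
 g(t):=\frac{\mu(t)}{t^2},
\]
and let $\varphi(z):=g(|z-z_0|)$. The function $F$ is Lipschitz, with $0\le F'(t)\le2t$. So $\mu$ is nondecreasing, $g$ is nonincreasing, and $\varphi\ge g(2)=1/4$. Since $F(t)/t^2\to1$ as $t\to0$, integration by parts shows that $\mu(0+)=0$. As $\mu'=gF'$, we conclude that
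\begin{equation}\label{eq:mass}
 \int_{\Omega\cap D(z_0,t)}\varphi\,dA=\mu(t).
\end{equation}
In particular, $\int_\Omega\varphi\,dA=\mu(2)=1$.

Let $z\in S(I)\cap\Omega$, let $t=|z-z_0|>0$, and let $R\lesssim|I|$ be the diameter of $S(I)$. If $t\ge2R$, then $\varphi\le g(t/2)\le4\varphi(z)$ on $S(I)\cap\Omega$. If $t<2R$, then \eqref{eq:mass} gives
\[
 \int_{S(I)\cap\Omega}\varphi\,dA\le\mu(3R)=9R^2g(3R)\le9R^2\varphi(z).
\]
Thus $[\varphi]_{B_{1,\Omega}}$ is bounded by an absolute constant $C_0$.

It remains to choose $z_0$. Let $\eta=\min\{\eps/4,A(\Omega)/5\}$, and let $H>1$ be large. Since \eqref{eq:thick} fails for the constant $\eta/H^2$, there are a density point $z_0$ and a radius $t_0\le1$ with
\[
 t_0\ge H(1-|z_0|),\qquad F(t_0)<\eta t_0^2/H^2 .
\]
Put $\rho=t_0/H$. As $F(2)>4\eta$, there is a smallest $t_1\in(t_0,2)$ with $F(t_1)=\eta t_1^2$. Then $F(t)\le\eta t^2$ on $[\rho,t_1]$, and integration by parts gives
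\[
 \int_\rho^{t_1}\frac{F'(t)}{t^2}\,dt\le\eta+2\eta\log\frac{t_1}\rho,
 \qquad\text{so that}\qquad\mu(\rho)\ge e^{-1}\Big(\frac\rho{t_1}\Big)^{2\eta}\mu(t_1).
\]
By \eqref{eq:box}, $\D\cap D(z_0,t_1)\subset S(I)$ for an arc with $|I|\simeq t_1$. On $D(z_0,\rho)$ we have $1-|z|<2\rho$, and hence
\[
 \av{\varphi\chi_\Omega}_{I,\eps}\gtrsim t_1^{-2}(t_1/\rho)^\eps\mu(\rho)\gtrsim H^{\eps/2}g(t_1).
\]
On the other hand, the set $\{z\in\Omega:t_1\sqrt{\eta/2}\le|z-z_0|<t_1\}$ has area at least $\eta t_1^2/2$, and $\varphi\le2g(t_1)/\eta$ there. So $\av{\varphi^{-1}\chi_\Omega}^*_{I,0}\gtrsim\eta^p/g(t_1)$. The product is $\gtrsim\eta^pH^{\eps/2}$, and $H$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:thick}(2)]
The set
\[
 \mathcal K:=\{w\in L^1(\Omega):w\ge1,\ [w]_{B_{1,\Omega}}\le C_0\}
\]
is nonempty and closed in $L^1(\Omega)$. The inequality $[w]_{B_{1,\Omega}}\le C_0$ is preserved by sums, by positive multiples and by the truncations $\min\{w,n\}$. In particular, bounded weights are dense in $\mathcal K$. For integers $p\ge2$ and $j\ge1$, let
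\[
 \mathcal U_{p,j}:=\Big\{w\in\mathcal K:\sup_I\av{w\chi_\Omega}_{I,1/j}\av{w^{-1}\chi_\Omega}^*_{I,0}>j\Big\}.
\]
By Fatou's lemma, $\mathcal U_{p,j}$ is open in $\mathcal K$.

To see that it is dense, take $w_0\in\mathcal K$ with $w_0\le B$, a number $c>0$, and $\varphi$ from Lemma~\ref{lemma:test} with $\eps=1/j$. Then $w=w_0+c\varphi$ belongs to $\mathcal K$, we have $\|w-w_0\|_{L^1}=c$, and $c\varphi\le w\le(4B+c)\varphi$. So $w\in\mathcal U_{p,j}$ for a suitable $\varphi$.

By Baire's theorem, some $w$ lies in every $\mathcal U_{p,j}$. It has $K_p(w)=\infty$ for every integer $p\ge2$. Since the classes $B_p$ increase with $p$, Theorem~\ref{theo:main} shows that it extends to none of them.
\end{proof}

\section{Restrictions of Muckenhoupt weights and matrix weights}\label{sec:variants}

We close with two further uses of the construction in Section~\ref{sec:insertion}. The first is a two-sided estimate in Wolff's theorem. For $0<\eps\le1$, write $q=1+\eps$ and $r=s(1+\eps^s)$, with $r=\infty$ if $p=1$.

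\begin{theo}\label{theo:sharpwolff}
Let $w$ be a weight on a set $\Omega\subset\T$ of positive measure, and let $u=w\chi_\Omega$ and $v=w^{-1}\chi_\Omega$. Then
\[
 \inf_{W=w\text{ a.e. on }\Omega}[W]_{A_p}\simeq
 \inf\Big\{1/\eps:\ 0<\eps\le1,\ \sup_I\|u\|_{q,I}\|v\|_{r,I}\le1/\eps\Big\}.
\]
\end{theo}

\begin{proof}
We use the sharp reverse H\"older inequality of Hyt\"onen and P\'erez \cite[Theorem~2.3]{HP}, applied to periodic extensions. It implies that there is $c_p>0$ such that $\|W\|_{1+\delta,I}\le2\|W\|_{1,I}$ whenever $W\in A_p$ and $0<\delta\le c_p/[W]_{A_p}$. Apply this to an extension $W$ and, if $p>1$, to $W^{-s}\in A_{p'}$. For $\eps=c/[W]_{A_p}$, with $c$ small in terms of $p$, we get $\|u\|_{q,I}\|v\|_{r,I}\le2^p[W]_{A_p}\le1/\eps$.

Conversely, let $\eps$ be admissible on the right side, and define
\[
 X_n(\xi):=\Big(2^n\int_\T u^qk_{n,\xi}\Big)^{1/q},\qquad Y_n(\xi):=\Big(2^n\int_\T v^rk_{n,\xi}\Big)^{1/r},
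\]
with $Y_n(\xi):=\esssup_\T vk_{n,\xi}$ if $p=1$. Property (ii) of Lemma~\ref{lemma:XY} holds as before. On $\T$ we have $k_{n,\xi}\lesssim\sum_j2^{-jN}\chi_{I_j}$. Since $q\le2$ and $r\le2s$, the choice of $N$ gives indices $j,l$ with
\[
 X_n(\xi)\lesssim2^{-j(p-1)}\|u\|_{q,I_j},\qquad Y_n(\xi)\lesssim2^{-l}\|v\|_{r,I_l}.
\]
Passing to the larger of the two arcs costs at most $2^l$ in the first norm and $2^{j(p-1)}$ in the second. So (i) holds as well. Let $V_n$ be given by Lemma~\ref{lemma:play}, and put $V=\limsup_nV_n$.

Let $I$ be of type $(n,\xi)$, and let $I'$ be the concentric arc of length $\min\{1,3|I|\}$. For $\tau\in I$ and $j\ge n$, we have $2^jk_{j,\tau}\lesssim2^nk_{n,\xi}$ on $\T\setminus I'$. Therefore
\[
 X_j(\tau)^q\lesssim\mathcal M(u^q\chi_{I'})(\tau)+X_n(\xi)^q,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Kolmogorov's inequality bounds the average over $I$ of $(\mathcal M(u^q\chi_{I'}))^{1/q}$ by a constant times $q'\|u\|_{q,I'}\lesssim\eps^{-1}X_n(\xi)$. Hence
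\[
 \eps\,\big\|\sup_{j\ge n}X_j\big\|_{1,I}\lesssim X_n(\xi),\qquad
 \eps\,\big\|\sup_{j\ge n}Y_j\big\|_{s,I}\lesssim Y_n(\xi).
\]
For $p>1$, the second estimate is the first one for $v^s$ and $\eps^s$. For $p=1$, it follows from $k_{j,\tau}\lesssim k_{n,\xi}$. By Lemma~\ref{lemma:play}(b) and (c), $V$ is positive and finite almost everywhere, and
\[
 \|u+V\|_{1,I}\lesssim V_n(\xi)+X_n(\xi),\qquad\|v+V^{-1}\|_{s,I}\lesssim V_n(\xi)^{-1}+Y_n(\xi).
\]
By Lemma~\ref{lemma:play}(a), the weight equal to $w$ on $\Omega$ and to $V$ elsewhere has $A_p$ characteristic $\lesssim1/\eps$.
\end{proof}

Finally, let $p=2$, and let weights take values in the positive definite $d\times d$ matrices. For positive semidefinite $X$ and $Y$, set
\[
 \Pi(X,Y):=\|X^{1/2}YX^{1/2}\|=\|Y^{1/2}XY^{1/2}\|.
\]
This quantity is increasing, subadditive and homogeneous in each variable. For invertible $Y$, we have $\Pi(X,Y)\le c$ if and only if $X\le cY^{-1}$. Define
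\[
 [u,v]_{2,\eps}:=\sup_I\Pi\big(\av{u}_{I,\eps},\av{v}_{I,\eps}\big),
\]
taken to be infinite if an integral diverges, and then $[W]_{B_2}$, $K_2(w)$ and $E_2(w)$ as before. This matrix class $B_2$ governs the Bergman projection on matrix-weighted $L^2$ spaces \cite{AC2}.

\begin{theo}\label{theo:matrix}
For every matrix weight $w$ on a set $\Omega\subset\D$ of positive area, $E_2(w)\simeq K_2(w)$, with absolute constants independent of $d$.
\end{theo}

\begin{proof}
Let $W$ be an extension, let $K=[W]_{B_2}$, and denote averages over $S=S(J)$ and $T=T(J)$ by subscripts. The operator convexity of the inverse gives
\[
 W_S\le K\big((W^{-1})_S\big)^{-1}\le4K\big((W^{-1})_T\big)^{-1}\le4KW_T .
\]
So Lemma~\ref{lemma:self} applies, with $\Lambda=16K$, to each function $x^*Wx$, $x\in\mathbb C^d$, and likewise to $x^*W^{-1}x$. It follows that $K_2(w)\le32K$.

Conversely, let $u=w\chi_\Omega$ and $v=w^{-1}\chi_\Omega$ satisfy $[u,v]_{2,\eps}\le1/\eps$. Define the matrices $X_n$ and $Y_n$ by the integrals of Section~\ref{sec:insertion}, with $s=1$ and $N=5$. Parts (ii)--(iv) of Lemma~\ref{lemma:XY} come from inequalities between scalar kernels, so they hold in the order of matrices. From \eqref{eq:annuli} and \eqref{eq:enlarge},
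\[
 \Pi(X_n,Y_n)\lesssim\sum_{j,l\ge0}2^{-3j-3l}4^{j+l}\eps^{-1}\lesssim1/\eps .
\]
We replace the play operator by the Riccati recursion
\[
 V_0:=\eps X_0,\qquad V_n:=(V_{n-1}^{-1}+\eps Y_n)^{-1}+\eps X_n,
\]
whose stability is familiar from Kalman filtering \cite{Bou}. It gives
\[
 \eps X_n\le V_n\lesssim(\eps Y_n)^{-1},\qquad V_n\le V_{n-1}+\eps X_n,\qquad V_n^{-1}\le V_{n-1}^{-1}+\eps Y_n .
\]
Thus $\Pi(V_n+X_n,V_n^{-1}+Y_n)\lesssim1/\eps$, and Lemma~\ref{lemma:play}(b) holds with sums in place of maxima. The recursion is increasing and homogeneous of degree one in $(V_{n-1},X_n,Y_n^{-1})$, so the proof of Lemma~\ref{lemma:play}(c) applies as written.

Define $V$ on $\D$ as in the proof of Theorem~\ref{theo:insertion}. The computation there used only sums, and for $I$ of type $(n,\xi)$ it yields
\[
 \av{u+V}_{I,0}\lesssim V_n(\xi)+X_n(\xi),\qquad\av{v+V^{-1}}_{I,0}\lesssim V_n(\xi)^{-1}+Y_n(\xi).
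\]
Hence the weight equal to $w$ on $\Omega$ and to $V$ elsewhere has $B_2$ characteristic $\lesssim1/\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC1} A. Aleman and O. Constantin, \emph{Spectra of integration operators on weighted Bergman spaces}, J. Anal. Math. \textbf{109} (2009), 199--231.

\bibitem{AC2} A. Aleman and O. Constantin, \emph{The Bergman projection on vector-valued $L^2$-spaces with operator-valued weights}, J. Funct. Anal. \textbf{262} (2012), 2359--2378.

\bibitem{APR} A. Aleman, S. Pott and M. C. Reguera, \emph{Characterizations of a limiting class $B_\infty$ of B\'ekoll\'e--Bonami weights}, Rev. Mat. Iberoam. \textbf{35} (2019), 1677--1692.

\bibitem{BB} D. B\'ekoll\'e and A. Bonami, \emph{In\'egalit\'es \`a poids pour le noyau de Bergman}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{286} (1978), A775--A778.

\bibitem{Bou} P. Bougerol, \emph{Kalman filtering with random coefficients and contractions}, SIAM J. Control Optim. \textbf{31} (1993), 942--959.

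\bibitem{DLP} A. Dayan, A. Llinares and K.-M. Perfekt, \emph{Restrictions of B\'ekoll\'e--Bonami weights and Bloch functions}, arXiv:2308.04859.

\bibitem{GR} J. Garc\'ia-Cuerva and J. L. Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, Amsterdam, 1985.

\bibitem{HKT} P. Haj{\l}asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. \textbf{254} (2008), 1217--1234.

\bibitem{HP} T. Hyt\"onen and C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013), 777--818.

\bibitem{KP} M. A. Krasnosel'ski\u{\i} and A. V. Pokrovski\u{\i}, \emph{Systems with hysteresis}, Springer, Berlin, 1989.

\bibitem{KM} E.-K. Kurki and C. Mudarra, \emph{On the extension of Muckenhoupt weights in metric spaces}, Nonlinear Anal. \textbf{215} (2022), 112671.

\bibitem{McS} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

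\bibitem{MP} C. Mudarra and K.-M. Perfekt, \emph{Characterizations for arbitrary B\'ekoll\'e--Bonami weights}, arXiv:2506.05993.

\bibitem{N} C. J. Neugebauer, \emph{Inserting $A_p$-weights}, Proc. Amer. Math. Soc. \textbf{87} (1983), 644--648.

\end{thebibliography}

\end{document}
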